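\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\def\BC{\mathbb C}\def\BP{\mathbb P}
\def\cO{\mathcal O}\def\cI{\mathcal I}\def\cL{\mathcal L}
\def\cA{\mathcal A}\def\cB{\mathcal B}\def\cC{\mathcal C}\def\cZ{\mathcal Z}
\def\fa{\mathfrak a}\def\fm{\mathfrak m}\def\fS{\mathfrak S}
\def\ot{\otimes}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{On the ideals of osculating varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal generators of the ideal of the $k$-th osculating variety of a smooth projective $n$-fold in any sufficiently ample embedding. They have degree at most $\min(k+2,n+1)$, and we find exactly which degrees occur. For the Veronese embedding of degree $d\geq 4k+1$ we list the generators as representations of the general linear group. The list is incomplete for $d=4k$.
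\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth complex projective variety of dimension $n\geq 1$, let $L$ be a very ample line bundle, and let $W=H^0(X,L)$, so that $X\subset \BP W^*$. Fix $k\geq 1$. The $k$-th osculating space at $x\in X$ is spanned by the derivatives of order at most $k$ of a local parametrization of $X$. The {\it $k$-th osculating variety} $\tau^k(X)\subset\BP W^*$ is the closure of the union of these spaces. Thus $\tau^1(X)$ is the tangential variety. For the $d$-th Veronese variety, $\tau^k(X)$ consists of the forms $\ell^{d-k}g$ with $\ell$ linear and $g$ of degree $k$.

We solve the problem of finding generators for the ideal of $\tau^k(X)$ when $L$ is sufficiently ample. To our knowledge it was open whenever $n\geq2$ and $k\geq 2$, even for Veronese varieties.

In \S\ref{localsect} we find the relations in a finite dimensional algebra which depends only on $n$, $k$ and the degree under consideration. In \S\ref{bottsect} we isolate the new relations in each degree, as sections of a homogeneous bundle on an auxiliary projective space. In \S\ref{globalsect} we show that, under two cohomological hypotheses, these relations give the minimal generators of the ideal. The hypotheses are verified in \S\ref{amplesect}. Examples and consequences are in \S\ref{exsect}.

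\subsection{Notation}\label{notation}
We write $I\subset Sym(W)$ for the ideal of $\tau^k(X)$, and $G_j=I_j/(W\cdot I_{j-1})$ for its space of minimal generators of degree $j$. The cotangent bundle of $X$ is $\Omega$, and $J^mL$ is the bundle of $m$-jets of $L$. Schur functors are denoted $S_\mu$, the size of a partition is $|\mu|$, and $(b^r)$ is the partition with $r$ parts equal to $b$. The symmetric group on $[j]=\{1,\dots,j\}$ is $\fS_j$. A statement holds for {\it $L$ sufficiently ample} if there is a line bundle $L_0$, depending on $X$ and $k$, such that it holds whenever $L\ot L_0^{-1}$ is nef.

For $j\geq 3$ we define a multiset $\Pi(j,k)$ of partitions. For each integer $c\geq 1$ with $(j-2)c\leq k$, put
$$b=(j-1)c,\qquad e=k-(j-2)c.$$
Take the plethysm $S^j(S^e)$ if $b$ is even, and $\Lambda^j(S^e)$ if $b$ is odd. Each summand $S_\nu$ of this plethysm such that $\nu$ has at most $j-1$ parts contributes the element
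$$\mu=\nu+(b^{j-1})$$
to $\Pi(j,k)$. This partition has exactly $j-1$ parts, and $|\mu|=jk+c$.

\subsection{Sufficiently ample embeddings}

\begin{theorem}\label{mainthm}
Let $L$ be sufficiently ample. Then
\begin{enumerate}
\item $G_2=I_2$ is the space of symmetric sections of $L\boxtimes L$ that vanish to order at least $2k+1$ along the diagonal of $X\times X$.
\item For every $j\geq 3$, $G_j$ has a filtration with associated graded space
$$\bigoplus_{\mu\in\Pi(j,k)}H^0(X,S_\mu\Omega\ot L^j).$$
\item The ideal of $\tau^k(X)$ is generated in degrees at most $\min(k+2,n+1)$.
\end{enumerate}
\end{theorem}

\subsection{Veronese embeddings}

\begin{theorem}\label{verthm}
Let $X=\BP^n$, $V=H^0(\cO(1))$ and $L=\cO(d)$, with $d\geq 4k+1$. As $GL(V)$-modules,
$$G_2=\bigoplus_{\substack{2k<i\leq d\\ i\ \mathrm{even}}}S_{(2d-i,\,i)}V,\qquad
G_j\simeq\bigoplus_{\mu\in\Pi(j,k)}S_{(jd-|\mu|,\,\mu)}V\quad (j\geq 3).$$
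The ideal of the variety of forms $\ell^{d-k}g$ is generated by the submodules $S_\lambda V\subset S^j(S^dV)$ with $\lambda_1<j(d-k)$ and $j\leq\min(k+2,n+1)$.
\end{theorem}

\begin{corollary}\label{degcor}
In the situation of either theorem, the ideal has a minimal generator of degree $j\geq3$ iff $j\leq n+1$ and one of the following holds:
\begin{enumerate}
\item $j$ is even and $j\leq k$;
\item $j$ is odd and $j\leq k+2$.
\end{enumerate}
\end{corollary}

In particular, there is no degree bound independent of both $n$ and $k$. For $d=4k$ there is an additional cubic generator, see \S\ref{rangesect}. We do not determine the ideal for $d\leq 4k$.

\subsection{Earlier work and methods}
For rational normal curves, Weyman \cite{Wstrata} bounded the degrees of the generators by four when the multiplicity $d-k$ exceeds $d/2$, and showed that quadrics suffice for $d$ large. For $k=1$, Oeding and Raicu \cite{OR} found the minimal generators for all Segre--Veronese varieties, and these also have degree at most four. The case $k=1$ of Theorem \ref{verthm} is theirs. Quadrics containing osculating varieties of closed orbits are studied in \cite{Massri}. Equations for tangent varieties, and for secant varieties of osculating varieties of curves, are constructed in \cite{Choe}.

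We translate the problem into one about ideals of diagonals in $X^j$, an idea that goes back to Green \cite{Green}. For a fixed $j$, Serre vanishing would reduce this to a local question. The main global point is to treat all $j$ with a single $L$. The local generators are computed with a vector bundle of the kind used in the geometric technique of Kempf and Weyman \cite{Kempf,Wbook}. Filtering bundles of jets and applying Bott's theorem to the graded pieces is the method used for tangential varieties in \cite{LW}.

We will use the following results.

\begin{theorem}[Brion \cite{Brion}]\label{brionthm}
Let $Y$ be an irreducible subvariety of a flag variety, and suppose that every Schubert class has coefficient $0$ or $1$ in $[Y]$. Then $Y$ is normal. For any ample line bundle on the flag variety, restriction of global sections to $Y$ is surjective.
\end{theorem}

\begin{theorem}[Fujita, see {\cite[1.4.35]{Laz}}]\label{fujitathm}
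Let $F$ be a coherent sheaf and $A$ an ample line bundle on a projective variety. There is $t_0$ such that $H^i(F\ot A^t\ot N)=0$ for all $i>0$, all $t\geq t_0$ and all nef line bundles $N$.
\end{theorem}

We also need two cases of the Borel--Weil theorem, see \cite[\S4.1]{Wbook}. Let $Q=\BC^j/\cO(-1)$ be the quotient bundle on $\BP(\BC^j)$, and let $\nu_1\geq\dots\geq\nu_{j-1}$ be integers. Then
\begin{equation}\label{bw1}
H^0(S_\nu Q)=S_\nu\BC^j\ \text{ if }\nu_{j-1}\geq 0,
\end{equation}
and otherwise this space is zero. On $\BP^n$, for a partition $\mu$,
\begin{equation}\label{bw2}
H^0(S_\mu\Omega\ot\cO(t))=S_{(t-|\mu|,\,\mu)}V\ \text{ if }t-|\mu|\geq\mu_1,
\end{equation}
and otherwise this space is zero.

\section{The algebra of differences of jets}\label{localsect}

Let $T=\BC^n$, let $j\geq 2$, and let $z_1,\dots,z_j$ be vector variables in $T$. Let $H\subset \BC^j$ be the hyperplane of vectors whose coordinates sum to zero. The translation invariant polynomials in $z_1,\dots,z_j$ form the ring
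$$P_j=Sym(T^*\ot H),$$
which is generated by the coordinates of the differences $z_a-z_b$. For $S\subset[j]$, let $\fm_S\subset P_j$ be the ideal generated by those differences with $a,b\in S$. Define
$$\fa_j=\ker\Big(P_j\longrightarrow \bigotimes_{a=1}^j\BC[z_a]/(z_a)^{k+1}\Big),$$
where $(z_a)$ is the ideal generated by the $n$ coordinates of $z_a$.

We describe these ideals by apolarity. The graded dual of $\BC[z_1,\dots,z_j]$ is $\BC[p_1,\dots,p_j]$, with $p_a\in T^*$. The graded dual of $P_j$ is the ring of polynomials on
$$E=T^*\ot H=\{p_1+\dots+p_j=0\},$$
on which $P_j$ acts by differentiation. The inclusion of $P_j$ in $\BC[z_1,\dots,z_j]$ is dual to restriction to $E$. Hence the annihilator of $\fa_j$ consists of the restrictions of polynomials that have degree at most $k$ in each $p_a$.

Let $E_S\subset E$ be the subspace where $p_a=0$ for all $a\notin S$. For $F\in \BC[E]$, let $\deg_SF$ be the largest degree of the restriction of $F$ to a translate of $E_S$. The annihilator of $\fm_S^{r+1}$ consists of the $F$ with $\deg_SF\leq r$.

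\begin{proposition}\label{localprop}
$\fa_j=\sum_{S\subset[j]}\fm_S^{k|S|+1}$.
\end{proposition}

\begin{proof}
A polynomial of degree at most $k$ in each $p_a$ has $\deg_S\leq k|S|$ for every $S$. We must prove that, conversely, any $F\in\BC[E]$ satisfying these inequalities is the restriction of such a polynomial.

First we show that there is a constant $C$ with
\begin{equation}\label{growth}
|F(p)|\leq C\prod_{a=1}^j(1+|p_a|)^k\qquad\text{for all }p\in E.
\end{equation}
Put $x_a=1+|p_a|$ and $x_{j+1}=1$. The hypotheses are symmetric, so it suffices to treat the region $x_1\geq\dots\geq x_j$. Use $p_2,\dots,p_j$ as coordinates on $E$. Consider a monomial of $F$, of degree $e_a$ in $p_a$, with $e_1=0$. The inequality for $S=[s]$ gives $e_1+\dots+e_s\leq ks$. Therefore
$$\prod_a x_a^{e_a}=\prod_s\Big(\frac{x_s}{x_{s+1}}\Big)^{e_1+\dots+e_s}
\leq\prod_s\Big(\frac{x_s}{x_{s+1}}\Big)^{ks}=\prod_a x_a^k,$$
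which proves \eqref{growth}.

Now compactify each copy of $T^*$ to $\BP^n$, and let $Y\subset(\BP^n)^j$ be the closure of $E$. By Kleiman's transversality theorem, a general product of linear spaces of complementary dimension meets $Y$ transversely and misses $Y\setminus E$. The intersection is then a finite affine-linear space, so it has at most one point. Thus Theorem \ref{brionthm} applies to $Y$.

Regard $F$ as a rational section of $\cO_Y(k,\dots,k)$. By \eqref{growth} it is bounded on $E$ in the Fubini--Study metric. Since $Y$ is normal, it is a regular section. It therefore extends to a section of $\cO(k,\dots,k)$ on $(\BP^n)^j$, that is, to a polynomial of degree at most $k$ in each $p_a$.
\end{proof}

Closures of linear spaces such as $Y$, and their multidegrees, are studied in \cite{AB,Li}. For $n=1$, the ideal $\fa_j$ is a power ideal in the sense of \cite{AP}.

\section{The local generators}\label{bottsect}

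Let $j\geq 3$. The relations that involve fewer than $j$ points generate the ideal
$$\fa_j'=\sum_{S\subsetneq[j]}\fm_S^{k|S|+1}.$$
Set $N_j=\fa_j/\fa_j'$. This is a graded $GL(T)\times\fS_j$-module.

\begin{proposition}\label{bottprop}
$N_j^{\fS_j}\simeq\bigoplus_{\mu\in\Pi(j,k)}S_\mu T^*$.
\end{proposition}

\begin{proof}
By Proposition \ref{localprop}, $\fa_j=\fa'_j+\fm_{[j]}^{jk+1}$. So $N_j$ vanishes in degrees at most $jk$. Fix a degree $D=jk+c$ with $c\geq1$, and put $b=(j-1)c$ and $e=k-(j-2)c$. Note that
$$k+c=b+e,\qquad D-j(k+c)=-b.$$
The dual of $(N_j)_D$ is the space of forms $F$ of degree $D$ on $E$ such that
\begin{equation}\label{proper}
\deg_SF\leq k|S|\qquad\text{for all }S\subsetneq[j].
\end{equation}
For $S=[j]\setminus\{a\}$, this condition says that $F$ vanishes to order at least $k+c$ along $\{p_a=0\}$. Let $U$ be the space of forms of degree $D$ satisfying these $j$ conditions. We compute $U$, and then check that its elements satisfy the rest of \eqref{proper}.

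\smallskip
{\it Step 1: $U$ as a space of sections.} Consider the smooth variety
$$\hat Y=\{(t,q)\in(\BC^j\setminus0)\times (T^*)^j\mid t_1q_1+\dots+t_jq_j=0\}.$$
It is the pullback to $\BC^j\setminus 0$ of the total space of $Hom(Q,T^*)$ over $\BP(\BC^j)$. Define $\phi:\hat Y\to E$ by $p_a=t_aq_a$. The diagonal torus of $GL_j$ scales $t_a$ and $q_a$ by inverse factors. On the open set $t_1\cdots t_j\neq0$, the map $\phi$ is a trivial principal bundle for this torus. So $\phi^*$ identifies $\BC[E]$ with the invariant functions on this open set.

Fix $a$ and choose $a'\neq a$. The $p_i$ with $i\neq a'$ are coordinates on $E$. Where $t_{a'}\neq 0$, the vector $t$ and the $q_i$ with $i\neq a'$ are coordinates on $\hat Y$. These coordinates show that the order of $\phi^*F$ along the divisor $t_a=0$ equals the order of $F$ along $\{p_a=0\}$. It follows that
$$F\longmapsto \phi^*F/(t_1\cdots t_j)^{k+c}$$
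is an isomorphism from $U$ to the space of regular functions on $\hat Y$ that have degree $D$ in $q$, degree $-b$ in $t$, and torus weight $(k+c,\dots,k+c)$. Here the coordinates of $q_a$ have weight the $a$-th unit vector, and $t_a$ has the opposite weight. The isomorphism is $GL(T)\times\fS_j$-equivariant.

\smallskip
{\it Step 2: decomposition.} The functions of bidegree $(D,-b)$ form the $GL(T)\times GL_j$-module
$$H^0\big(\BP(\BC^j),S^D(Q\ot T)\ot\cO(-b)\big)=\bigoplus_{|\mu|=D}S_\mu T\ot H^0(S_\mu Q\ot\cO(-b)),$$
where $\mu$ has at most $j-1$ parts. Put $\nu=\mu-(b^{j-1})$. Since $\det Q=\cO(1)\ot\det\BC^j$, we have
$$S_\mu Q\ot\cO(-b)=S_\nu Q\ot(\det\BC^j)^b.$$
By \eqref{bw1}, only those $\mu$ for which $\nu$ is a partition contribute. Taking the required weight space gives
\begin{equation}\label{Udecomp}
U\simeq\bigoplus_\nu S_{\nu+(b^{j-1})}T\ot(S_\nu\BC^j)_{(e,\dots,e)}\ot \mathrm{sgn}^b,
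\end{equation}
the sum being over partitions with at most $j-1$ parts. In particular $U=0$ if $e<0$.

\smallskip
{\it Step 3: the remaining conditions.} We may assume $e\geq 0$ and $j-1\leq n$, as otherwise $U=0$. In $Sym(Q\ot T)$, the summand $S_\mu Q\ot S_\mu T$ is the product of $S_\nu Q\ot S_\nu T$ with $b$ copies of $\det Q\ot\Lambda^{j-1}T$. The multiplication map is an isomorphism on the factor involving $Q$, tensored with a surjection on the factor involving $T$. So it is surjective on sections after any twist.

By \eqref{bw1}, sections of $S_\nu Q\ot S_\nu T$ are polynomials in $q$. The sections of $\det Q\ot\cO(-1)\ot\Lambda^{j-1}T$ are the coordinates of
$$(-1)^a\,t_a^{-1}\,q_1\wedge\dots\wedge\widehat{q_a}\wedge\dots\wedge q_j,$$
which is independent of $a$ by Cramer's rule. Multiply back by $(t_1\cdots t_j)^{b+e}$. We find that $U$ is spanned by products
$$F=\Delta_1\cdots\Delta_b\cdot g(p_1,\dots,p_j),$$
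where $g$ is homogeneous of degree $e$ in each $p_a$, and each $\Delta_i$ is a coordinate of $p_1\wedge\dots\wedge\widehat{p_a}\wedge\dots\wedge p_j$.

On $E$ this wedge product is independent of $a$ up to sign. Let $|S|=s$ with $1\leq s\leq j-1$. Choosing $a\in S$ shows that $\deg_S\Delta_i\leq s-1$. Hence
$$\deg_SF\leq b(s-1)+es=ks-(j-1-s)c\leq ks.$$
So \eqref{proper} holds on $U$, and $(N_j)_D\simeq U^*$.

\smallskip
Finally, for any vector space $B$, Cauchy's formula gives
$$(S^eB)^{\ot j}=\bigoplus_\nu S_\nu B\ot(S_\nu\BC^j)_{(e,\dots,e)}.$$
Thus the trivial representation occurs in $(S_\nu\BC^j)_{(e,\dots,e)}$ as often as $S_\nu$ occurs in $S^j(S^e)$, and the sign representation as often as $S_\nu$ occurs in $\Lambda^j(S^e)$. Taking invariants in \eqref{Udecomp} completes the proof.
\end{proof}

\section{From local to global generators}\label{globalsect}

\subsection{Ideals of diagonals}
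The cone over the osculating space at $x$ is the image of $(J^kL)_x^*\to W^*$. Hence $I_j$ is the kernel of $S^jW\to H^0(S^j(J^kL))$. Define
$$R_j=\ker\big(W^{\ot j}\to H^0(X,(J^kL)^{\ot j})\big).$$
For $S\subset[j]$, let $R_S\subset R_j$ be the copy of $R_{|S|}\ot W^{\ot(j-|S|)}$ with $R_{|S|}$ placed in the positions $S$. Put $R'_j=\sum_{S\subsetneq[j]}R_S$. The projection $W^{\ot j}\to S^jW$ maps $R_j$ onto $I_j$ and $R_j'$ onto $W\cdot I_{j-1}$. Consequently
\begin{equation}\label{GR}
G_j\simeq(R_j/R_j')^{\fS_j}.
\end{equation}

On $X^j$, let $\cL=L\boxtimes\dots\boxtimes L$. For an ideal sheaf $\cB$ write
$$\Gamma(\cB)=H^0(X^j,\cB\ot\cL)\subset W^{\ot j}.$$
Let $\cI_S$ be the ideal of the locus where the points indexed by $S$ coincide. For $S\subset [j]$ and $v\in[j]$ set
$$\cA_S=\sum_{S'\subset S}\cI_{S'}^{k|S'|+1},\qquad \cA=\cA_{[j]},\qquad
\cA'=\sum_{S\subsetneq[j]}\cA_S,\qquad \cZ_v=\sum_{a\neq v}\cI_{va}^{2k+1}.$$

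The ideal $\cZ_v$ defines a thickening $Z_v$ of the small diagonal. The $v$-th projection makes $Z_v$ finite over $X$, and we use it to regard sheaves on $Z_v$ as $\cO_X$-modules. Writing $J=J^{2k}L$, we then have
\begin{equation}\label{star}
\cL|_{Z_v}=L\ot J^{\ot(j-1)}.
\end{equation}
Over an open set $X_0\subset X$ with \'etale coordinates $z:X_0\to T$,
\begin{equation}\label{coords}
\cO_{Z_v}=\cO_{X_0}\ot_{\BC}\Big(P_j\big/\sum_{a\neq v}\fm_{va}^{2k+1}\Big),
\end{equation}
and the image of $\cI_S$ is generated by $\fm_S$.

\begin{lemma}\label{Rlem}
$R_j=\Gamma(\cA)$ for all $j\geq2$.
\end{lemma}

\begin{proof}
Choose \'etale coordinates and trivialize $L$ locally. A section $f$ of $\cL$ lies in $R_j$ iff, for every $x$, its Taylor series at $(x,\dots,x)$ lies in $\sum_a(z_a-z(x))^{k+1}$. Local sections of $\cI_S^{k|S|+1}$ have this property by the pigeonhole principle. So $\Gamma(\cA)\subset R_j$.

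Conversely let $f\in R_j$. Off the small diagonal $\cA$ is the unit ideal. Along it, by \eqref{coords} and Proposition \ref{localprop}, we may write $f\equiv\sum f_ig_i$ modulo $\cA$. Here $f_i\in\cO_{X_0}$, and the $g_i\in P_j$ are homogeneous elements that form a basis of $P_j/\fa_j$.

Suppose some $f_i$ is nonzero, and let $r$ be the least degree of a corresponding $g_i$. At $(x,\dots,x)$ with $x$ general, the initial form of $\sum f_ig_i$ is $\sum_{\deg g_i=r}f_i(x)g_i$. This form is not in $\fa_j$, which contradicts $f\in R_j$.
\end{proof}

\subsection{Two hypotheses}
For the rest of this section we assume the following.

\begin{itemize}
\item[(H1)] The map $W\ot\cO_X\to J$ is surjective, and its kernel $M$ satisfies
$$H^1(X,M^{\ot a}\ot\Omega^{\ot r}\ot L^j)=0$$
for $0\leq a\leq2$, $j\geq1$ and $0\leq r\leq 2k(j-1)$.
\item[(H2)] For $j=3$, $\Gamma(\cA')=R_{12}+R_{13}+R_{23}$.
\end{itemize}

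Say that a vector bundle on $X$ has {\it level $j$} if it has a filtration whose quotients are direct summands of bundles $\Omega^{\ot r}\ot L^j$ with $r\leq2k(j-1)$. The bundle $L$ has level one. Since $J$ is filtered by the $S^r\Omega\ot L$ with $r\leq 2k$, tensoring with $J$ raises the level by one. By (H1), if $F$ has some level then $H^1(F)=0$, and the maps
\begin{equation}\label{mult}
H^0(F\ot M^{\ot a})\ot W^{\ot i}\longrightarrow H^0(F\ot M^{\ot a}\ot J^{\ot i})\qquad(a=0,1;\ i\geq0)
\end{equation}
are surjective. To see the latter, add one factor $J$ at a time.

Call an ideal sheaf on $X^j$ {\it standard} if it is obtained from powers of the $\cI_S$ by taking finite sums and intersections.

\begin{lemma}\label{levellem}
If $\cZ_v\subset\cC\subset\cB$ and $\cB,\cC$ are standard, then $(\cB/\cC)\ot\cL$ has level $j$.
\end{lemma}

\begin{proof}
In \'etale coordinates near the small diagonal, $\cB$ and $\cC$ are obtained by flat extension from homogeneous $GL(T)$-stable ideals $\mathfrak b,\mathfrak c\subset P_j$. These are built from the $\fm_S$ by the same operations, so they do not depend on the coordinates.

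Filter $\cB/\cC$ by order of vanishing along the small diagonal, whose conormal bundle is $\Omega\ot H$. The $r$-th graded piece is the bundle associated to the $GL(T)$-module $(\mathfrak b/\mathfrak c)_r$, with $T^*$ replaced by $\Omega$. It is thus a sum of bundles $S_\mu\Omega$ with $|\mu|=r$. By \eqref{coords} it vanishes for $r>2k(j-1)$. Finally, $\cL$ restricts to $L^j$ on the diagonal.
\end{proof}

\begin{lemma}\label{threelem}
Let $j\geq2$ and $v\in[j]$.
\begin{enumerate}
\item The restriction map $\rho:W^{\ot j}\to H^0(Z_v,\cL)$ is surjective, and its kernel is $\Gamma(\cZ_v)=\sum_{a\neq v}R_{va}$.
\item If $\cB,\cC$ are standard and contain $\cZ_v$, then $\Gamma(\cB+\cC)=\Gamma(\cB)+\Gamma(\cC)$.
\item If $v\in S$ and $|S|\geq 2$, then $\Gamma(\cZ_v+\cA_S)=\Gamma(\cZ_v)+R_S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Surjectivity follows from \eqref{star} and \eqref{mult}. For the kernel, take $v=1$ and use induction on $j$, starting from the trivial case $j=1$. With $F=L\ot J^{\ot(j-2)}$, the map $\rho$ factors as
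$$W^{\ot(j-1)}\ot W\longrightarrow H^0(F)\ot W\longrightarrow H^0(F\ot J).$$
The first map has kernel $\sum_{1<a<j}R_{1a}$, and the second has kernel $H^0(F\ot M)$. By Lemma \ref{Rlem}, $R_2=H^0(L\ot M)$. So \eqref{mult} with $a=1$ shows that the first map sends $R_{1j}$ onto $H^0(F\ot M)$.

(2) By Lemma \ref{levellem}, $H^1\big(((\cB\cap\cC)/\cZ_v)\ot\cL\big)=0$. Hence each section of $((\cB+\cC)/\cZ_v)\ot\cL$ is the sum of a section of $(\cB/\cZ_v)\ot\cL$ and a section of $(\cC/\cZ_v)\ot\cL$. Now take preimages under the surjection $\rho$.

(3) Let $F$ be the bundle $(\cA/\cZ_v)\ot\cL$ formed on $X^S$ rather than on $X^j$. It has level $|S|$. By (1) and Lemma \ref{Rlem}, $R_{|S|}$ maps onto $H^0(F)$. Under \eqref{star},
$$((\cZ_v+\cA_S)/\cZ_v)\ot\cL=F\ot J^{\ot(j-|S|)}.$$
By \eqref{mult}, $\rho$ maps $R_S$ onto the sections of this bundle. Take preimages again.
\end{proof}

\begin{theorem}\label{condthm}
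Under {\rm(H1)} and {\rm(H2)}, the conclusions of Theorem \ref{mainthm} hold. The identifications are equivariant for any group acting on $(X,L)$.
\end{theorem}

\begin{proof}
The first assertion is Lemma \ref{Rlem} for $j=2$.

We claim that $R_j'=\Gamma(\cA')$ for all $j\geq3$. The inclusion $R_j'\subset\Gamma(\cA')$ follows from Lemma \ref{Rlem}, and for $j=3$ equality is (H2).

Let $j\geq4$ and put $\cZ=\sum_v\cZ_v$. By Lemma \ref{threelem}(2), $\Gamma(\cA')$ is the sum of the spaces $\Gamma(\cZ+\cA_S)$ with $|S|=j-1$. Fix such an $S$ and choose $v\in S$. Then
$$\cZ+\cA_S\ \subset\ (\cZ_v+\cA_S)+\sum_{S'\ni v,\ |S'|=3}(\cZ_v+\cA_{S'}).$$
The three parts of Lemma \ref{threelem} give
$$\Gamma(\cZ+\cA_S)\ \subset\ \sum_{a\neq v}R_{va}+R_S+\sum_{S'\ni v,\ |S'|=3}R_{S'}.$$
Since $j\geq4$, the right side lies in $R_j'$. This proves the claim.

For $j\geq 3$ we have $\cZ_1\subset\cA'$. By Lemma \ref{levellem} and the surjectivity of $\rho$,
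$$R_j/R_j'=\Gamma(\cA)/\Gamma(\cA')=H^0\big((\cA/\cA')\ot\cL\big).$$
The filtration of $\cA/\cA'$ used in Lemma \ref{levellem} is $\fS_j$-stable. By Proposition \ref{localprop}, its graded pieces are the bundles associated to the graded pieces of $N_j$. After tensoring with $L^j$, on which $\fS_j$ acts trivially, they have no $H^1$. The second assertion now follows from \eqref{GR} and Proposition \ref{bottprop}.

For the third, note that $\Pi(j,k)$ is empty if $j>k+2$. Its members have $j-1$ parts, so $S_\mu\Omega=0$ if $j>n+1$.
\end{proof}

\section{Verification of the hypotheses}\label{amplesect}

We use Castelnuovo--Mumford regularity, see \cite[\S1.8]{Laz}.

\subsection{Sufficiently ample embeddings}
Fix a very ample line bundle $A$ on $X$, and measure regularity with respect to $A$. The next lemma is standard, cf.\ \cite{Arapura}.

\begin{lemma}\label{reglem}
There is a constant $C\geq0$ such that the tensor product of an $r$-regular vector bundle and an $s$-regular vector bundle on $X$ is $(r+s+C)$-regular.
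\end{lemma}

\begin{proof}
Choose $u\geq1$ such that $\cO_X$ is $u$-regular, and let $F$ be $r$-regular. By Mumford's theorem, $H^0(F\ot A^r)\ot A^{-r}\to F$ is surjective, and it is surjective on sections after twisting by $A^{r+u-1}$. The long exact sequence shows that its kernel is $(r+u)$-regular. Iterating, we resolve $F$ by a complex whose $i$-th term is a sum of copies of $A^{-r-iu}$. Tensor this with the second bundle. Since cohomology vanishes above degree $n$, the product is $(r+s+nu)$-regular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Write $L=A^t\ot N$ with $N$ nef. Theorem \ref{fujitathm} on $X\times X$ gives $t_0$ such that
$$H^i\big(X\times X,\cI_{12}^{2k+1}\ot(A^s\boxtimes L)\big)=0\qquad\text{for }i>0\text{ and }s,t\geq t_0.$$
Let $t\geq t_0$. Taking $s$ large shows that the higher direct images of $\cI_{12}^{2k+1}\ot(\cO\boxtimes L)$ under the first projection vanish. So $W\ot\cO_X\to J$ is surjective. Its kernel $M$ is the direct image of this sheaf, and is therefore $(t_0+n)$-regular.

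Using Theorem \ref{fujitathm} on $X$ as well, we find $r_0\geq1$, independent of $L$, such that $M$, $\Omega$ and all nef line bundles are $r_0$-regular. By Lemma \ref{reglem}, the bundle $M^{\ot a}\ot\Omega^{\ot r}\ot N^j$ is $(a+r+1)(r_0+C)$-regular. In the range of (H1) we have $a+r+1\leq(2k+3)j$. So once $t\geq(2k+3)(r_0+C)$, all the bundles in (H1) are $0$-regular, and (H1) holds.

For (H2), apply Theorem \ref{fujitathm} on $X^3$ to the kernel of the surjection $\bigoplus_{a<b}\cI_{ab}^{2k+1}\to\cA'$, and note that $\Gamma(\cI_{ab}^{2k+1})=R_{ab}$. We conclude by Theorem \ref{condthm}.
\end{proof}

\subsection{Veronese embeddings}
Let $X=\BP^n$ and $L=\cO(d)$. For $m\leq d$, taking partial derivatives of order $m$ gives the classical isomorphism
\begin{equation}\label{split}
J^mL\simeq S^mV\ot\cO(d-m),
\end{equation}
and $S^dV\ot\cO\to J^mL$ is surjective.

\begin{lemma}\label{Mlem}
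For $d\geq 2k$, the bundle $M$ is $(2k+1)$-regular.
\end{lemma}

\begin{proof}
A section of $M(2k)$ is a form of bidegree $(2k,d)$ that vanishes to order $2k+1$ along the diagonal. Fixing the second variable shows that it is zero. So $S^dV\ot S^{2k}V\to H^0(J(2k))$ is injective. By \eqref{split} the two sides have the same dimension, hence $H^1(M(2k))=0$.

For $2\leq i\leq n$, the groups $H^{i-1}(J(2k+1-i))$ and $H^i(\cO(2k+1-i))$ vanish. So $H^i(M(2k+1-i))=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{verthm}]
On $\BP^n$, regularity is subadditive for tensor products of vector bundles \cite[1.8.9]{Laz}, and $\Omega$ is $2$-regular. By Lemma \ref{Mlem}, the bundles in (H1) have regularity at most
$$2(2k+1)+4k(j-1)-jd=2-j(d-4k)\leq1.$$
This proves (H1).

For (H2), write $\Gamma(\cA')=\Gamma(\cZ_1)\oplus B$ as $GL(V)$-modules. By Lemma \ref{threelem}(1), which uses only (H1), we have $\Gamma(\cZ_1)=R_{12}+R_{13}$. So it suffices to show that each highest weight vector $f\in B$ lies in $R_{12}+R_{13}+R_{23}$.

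The module $B$ embeds in $H^0(L\ot J^{\ot2})$. By \eqref{bw2}, $f$ has weight $(3d-|\mu|,\mu)$ with $|\mu|\leq4k$. Let $x_0\in V$ be the highest weight vector, and set $x_0=1$ in each of the three factors. The raising operators $x_0\partial/\partial x_i$ become simultaneous translations. So $f$ becomes a homogeneous element of $P_3$ of degree $|\mu|$.

This element lies in the ideal of $\BC[z_1,z_2,z_3]=P_3[z_1]$ generated by the $\fm_{ab}^{2k+1}$. Hence $f=\sum_{a<b} f_{ab}$, with $f_{ab}\in\fm_{ab}^{2k+1}$ homogeneous of degree $|\mu|$. Since $|\mu|\leq d$, each $f_{ab}$ is a section of $\cO(d,d,d)$, and so lies in $R_{ab}$. This proves (H2).

Theorem \ref{condthm} and \eqref{bw2} give the formula for $G_j$ with $j\geq3$. The condition $jd-|\mu|\geq\mu_1$ holds because $|\mu|=jk+c\leq(j+1)k$. The summand $S_{(2d-i,i)}V$ of $S^2(S^dV)$ has as highest weight vector the $i$-th power of a coordinate of $z_1-z_2$. This gives the formula for $G_2$.

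Finally, by \eqref{split}, $S^jW/I_j$ embeds in $S^j(S^kV)\ot S^{j(d-k)}V$. By Pieri's rule, all its constituents have $\lambda_1\geq j(d-k)$. So every $S_\lambda V\subset S^jW$ with $\lambda_1<j(d-k)$ lies in $I$. All constituents of the $G_j$ satisfy this inequality, and the last assertion follows.
\end{proof}

\section{Consequences and examples}\label{exsect}

\subsection{The degrees that occur}

\begin{proof}[Proof of Corollary \ref{degcor}]
Let $3\leq j\leq n+1$ and $\mu\in\Pi(j,k)$. The bundle $S_\mu\Omega\ot L^j$ is nonzero. Since $|\mu|\leq(j+1)k\leq 2k(j-1)$, the estimates of \S\ref{amplesect} show that it is $0$-regular. So it has a nonzero section, and we need only decide when $\Pi(j,k)$ is nonempty. This requires $j\leq k+2$.

If $j$ is odd and $j\leq k+2$, take $c=1$ and $\nu=(je)$.

Let $j\geq4$ be even. If $j\leq k$, take $c=1$, so that $e\geq2$. Then $\dim S^e\BC^{j-1}\geq j$, so $\Lambda^j(S^e)$ has a summand with at most $j-1$ parts. If $j=k+1$ or $j=k+2$, then only $c=1$ is allowed. The plethysm is $\Lambda^j(S^1)$, whose only summand has $j$ parts, or $\Lambda^j(S^0)=0$. In both cases $\Pi(j,k)$ is empty.
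\end{proof}

For $k$ odd and $n\geq k+1$, the generators of top degree $k+2$ are therefore given by the single square partition $((k+1)^{k+1})$.

\subsection{Small orders}
Here are the multisets $\Pi(j,k)$ for $k\leq4$. They are empty for $j\geq 6$.

\begin{center}
\begin{tabular}{|c|l|l|l|}\hline
$k$&$j=3$&$j=4$&$j=5$\\ \hline
$1$&$(2,2)$&&\\ \hline
$2$&$(5,2),(4,4)$&&\\ \hline
$3$&$(8,2),(6,4),(7,4),(6,6)$&&$(4,4,4,4)$\\ \hline
$4$&$(11,2),(9,4),(8,5),(10,4),$&$(7,6,4),(6,6,6)$&$(9,4,4,4)$\\
&$(8,6),(9,6),(8,8)$&&\\ \hline
\end{tabular}
\end{center}

\smallskip
For instance, let $d\geq9$. The ideal of the forms $\ell^{d-2}g$ is minimally generated by the quadrics $S_{(2d-i,i)}V$ with $i\geq6$ even, together with the cubics $S_{(3d-7,5,2)}V$ and $S_{(3d-8,4,4)}V$. For $d\geq13$ and $n\geq4$, the ideal of the forms $\ell^{d-3}g$ has minimal generators in degrees two, three and five, and none in degree four.

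\subsection{Set-theoretic equations}
In the situation of Theorem \ref{verthm}, the quadrics already define $\tau^k(X)$ as a set. Indeed, let $f\neq0$ be a form on which $I_2$ vanishes. By the case $n=1$, the restriction of $f$ to a general line has a root of multiplicity at least $d-k$. By Bertini's theorem, $f$ has an irreducible factor of multiplicity at least $d-k$. This factor is linear because $2(d-k)>d$.

\subsection{The range of degrees}\label{rangesect}
Let $d=4k$, and let $y_a$ be the first coordinate of $z_a$. The symmetric polynomial
$$\big((y_1-y_2)(y_1-y_3)(y_2-y_3)\big)^{2k}$$
generates a submodule $S_{(6k,6k)}V\subset S^3(S^dV)$. It lies in $I$ because $6k<3(d-k)$. By Pieri's rule, $S_{(6k,6k)}V$ occurs in $S_{(2d-i,i)}V\ot S^dV$ only for $i=2k$, whereas the summands of $I_2$ have $i>2k$ by Lemma \ref{Rlem}. So this module gives minimal generators that are not in the list of Theorem \ref{verthm}. Thus for every $n$ and $k$, the bound $4k+1$ cannot be lowered.

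\end{document}
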